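\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\bD}{\mathbb D}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\KD}{K_D}
\newcommand{\cK}{\mathcal K}
\newcommand{\Bell}{\mathscr B}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Dom}{Dom}

\title{A short proof of the sharp weak-type inequality\\ for Riesz transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
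We give a short proof of the theorem of Ba\~nuelos, Hormozi and Volberg
that each Riesz transform on $\R^n$ or $\T^n$, acting on real functions,
has weak-type $(1,1)$ norm equal to Davis's constant
$\KD=\pi^2/(8\beta(2))$. The proof covers their general theorem on
$-\partial_x(-\partial_x^2+L)^{-1/2}$, where $e^{-tL}$ is any symmetric
sub-Markov semigroup, and their integral refinement. We pair the input
with a bounded test function, which the contraction principle produces
on each horizontal circle. This replaces the extremal problem, its
regularity theory, the confinement estimate, and the approximation by
finite Markov chains in the original argument.
\end{abstract}

\section{Introduction}

The best constant in Kolmogorov's weak-type inequality for conjugate
functions was found by Davis \cite{Davis}. It is
\[
 \KD=\frac1a,\qquad a=\frac{8\beta(2)}{\pi^2},\qquad
 \beta(2)=\sum_{k\ge0}\frac{(-1)^k}{(2k+1)^2}.
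\]
In $n$ variables the conjugate function is replaced by the Riesz
transforms $R_j=-\partial_j(-\Delta)^{-1/2}$, whose multipliers are
$-i\xi_j/|\xi|$ for $\xi\ne0$ and zero for $\xi=0$. Ba\~nuelos, Hormozi
and Volberg recently showed that the best constant does not change.
We write $\|u\|_{1,\infty}=\sup_{\lambda>0}\lambda\,\mu\{|u|>\lambda\}$,
and we give $\T=\R/2\pi\mathbb Z$ total mass one.

\begin{theorem}[{\cite[Theorem 1.1]{BHV}}]\label{thm:classical}
If $1\le j\le n$ and $f$ is a real integrable function on $\R^n$ or
$\T^n$, then
\[
 \|R_jf\|_{1,\infty}\le\KD\|f\|_1 .
\]
In none of these cases can $\KD$ be replaced by a smaller number.
\end{theorem}

Their result holds for a much wider class of operators. Consider a
$\sigma$-finite measure space $(Y,\nu)$ with $\nu\ne0$, and a
self-adjoint operator $L\ge0$ on $L^2(Y)$ such that $P_t=e^{-tL}$ is
sub-Markov, meaning that $0\le u\le1$ implies $0\le P_tu\le1$. Let $X$ be
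$\T\times Y$ or $\R\times Y$, with points $(x,y)$ and product measure
$\mu$. As in \cite{BHV}, $x$ is called horizontal and $y$ transverse. Set
\[
 A=(-\partial_x^2+L)^{1/2},\qquad R=R_L=-\partial_xA^{-1}.
\]
Thus $R$ is the contraction of $L^2(X)$ that acts as
$-i\xi(\xi^2+L)^{-1/2}$ at each horizontal frequency $\xi\ne0$, and as
zero at $\xi=0$.

\begin{theorem}[{\cite[Theorem 1.2]{BHV}}]\label{thm:horizontal}
The restriction of $R$ to real $L^1\cap L^2$ extends in exactly one way
to a map on real $L^1(X)$ that takes $L^1$ convergence to convergence in
measure. The extension satisfies
\begin{equation}\label{eq:weak}
 \|Rf\|_{1,\infty}\le\KD\|f\|_1,
\end{equation}
and $\KD$ is the least such constant for every choice of $X$ and $L$.
\end{theorem}

Theorem~\ref{thm:classical} is the case $L=-\Delta$ on $Y=\R^{n-1}$ or
$\T^{n-1}$, with $Y$ a point if $n=1$. In this case the extension is the
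usual singular integral, which is also continuous in measure \cite{CZ}.

The purpose of this paper is to give a simpler proof of both theorems.
It also yields the stronger integral inequality of \cite{BHV}, stated
below as Theorem~\ref{thm:integral}.

\subsection{Historical background}

For $1<p<\infty$, Pichorides \cite{Pichorides} computed the $L^p$ norm of
the Hilbert transform. Iwaniec and Martin \cite{IM}, and Ba\~nuelos and
Wang \cite{BW}, showed that each $R_j$ has the same norm. Both arguments
involve averaging, which the quasinorm of $L^{1,\infty}$ does not
tolerate. Stein \cite{Stein} asked whether the weak-type constant is even
bounded in $n$. Janakiraman \cite{Janakiraman} proved a bound of order
$\log n$. Ouyang, Spector and Stockdale \cite{OSS} answered Stein's
question with the constant $2$, by means of an obstacle problem for
$(-\Delta)^{1/2}$. Their decomposition is related to the $L^1$ theory of
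Br\'ezis and Strauss \cite{BS}; see \cite{BHV3}. The exact constant, asked
for in \cite[Problem 7]{Banuelos}, was obtained in \cite{BHV}. That is the
only earlier proof we know of; the sequel \cite{BHV2} adapts it to weak
type $(p,p)$.

The argument of \cite{BHV} has three parts. The first proves the
inequality when $Y$ is finite and $|Rf|\le1$, using a positivity property
of Davis's conformal map. The second removes the condition $|Rf|\le1$. A
mollified and penalized Bellman functional is shown to have a maximizer,
the maximizer is shown to have half a derivative, and a nonsmooth
Euler--Lagrange relation then confines its transform to a slightly larger
strip. The third part approximates $L$ by generators of finite chains.

We keep the ideas of the first part and dispense with the other two. Here
is an outline for $X=\T\times Y$. Up to its horizontal mean, $f=Av$, and
then $Rf=-\partial_xv$. To each function $q$ on $\T$ with $|q|\le1$ and
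mean zero, Davis's map attaches a function $Wq$ of slope at most one. In
this notation, the test function of \cite{BHV} solves $Wq=v$, which is
possible only if $|Rf|\le1$. We observe that $W$ is Lipschitz in $L^2$, as
well as monotone. The equation can therefore be relaxed to a variational
inequality, which the contraction principle solves for \emph{every} $v$.
We do this separately for each $y$, without reference to $L$. The
resulting functions $q$ and $w=Wq$ satisfy
\[
 \|f\|_1\ \ge\ \langle q,Av\rangle\ \ge\ \langle q,|\partial_x|w\rangle
 \ \ge\ a\,\mu\{|\partial_xw|=1\}.
\]
Moreover, $-\partial_xw=Rf$ wherever $|\partial_xw|<1$, up to an error that
can be made arbitrarily small in $L^2$. These two facts give
\eqref{eq:weak}.

Section~\ref{sec:prelim} introduces the conformal map and the Bellman
function. Section~\ref{sec:proofs} contains the proofs of the theorems:
the map $W$ is studied in Subsection~\ref{sec:W}, the test function is
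constructed in Subsection~\ref{sec:test} and used in
Subsection~\ref{sec:circle}, and Subsection~\ref{sec:line} treats the line
and the lower bound. Section~\ref{sec:app} records two consequences.

\subsection*{Contributions}

The strip construction is due to Davis. From \cite{BHV} we take the
function $\Bell$, the convexity argument in Lemma~\ref{lem:davis}, the
inequality \eqref{eq:monotone} and its use in Steps 2 and 3 of
Subsection~\ref{sec:circle}, and the limiting arguments of
Subsection~\ref{sec:line}. All of these are proved again here. Step 1 is
an inequality of the kind used in \cite{BS} and in \cite[Section 3.3]{BHV}.
The solution of monotone problems by contraction goes back to Zarantonello
\cite{Zarantonello} and to Lions and Stampacchia \cite{LS}. What is new is
the Lipschitz bound \eqref{eq:lipschitz}, together with the choice of test
function in Proposition~\ref{prop:test}.

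\section{Preliminaries}\label{sec:prelim}

Functions on $\T$ and $X$ are real, and $\langle\cdot,\cdot\rangle$ is the
$L^2$ inner product. In the variable $x$ we use the operators
$D=|\partial_x|$ and $T_t=e^{-tD^2}$, and the Hilbert transform
$H=-\partial_xD^{-1}$.

Besides the existence of radial limits in the Hardy space $H^2$ of the
unit disk $\bD$, we need two classical results. The theorem of Herglotz
\cite[Chapter 1]{Duren} says that a holomorphic function $B$ on $\bD$ with
$\Re B\ge0$ and $B(0)=1$ has the form
\begin{equation}\label{eq:herglotz}
 B(z)=1+2\sum_{k\ge1}\sigma_kz^k,\qquad
 \sigma_k=\int_\T e^{-ik\theta}\,d\sigma(\theta),
\end{equation}
for a probability measure $\sigma$. Hardy's inequality
\cite[Theorem 326]{HLP} says that
\begin{equation}\label{eq:hardy}
 \sum_{m\ge1}\Bigl(\frac1m\sum_{k=1}^m|b_k|\Bigr)^2
 \le4\sum_{k\ge1}|b_k|^2 .
\end{equation}

\subsection{Davis's conformal map and the Bellman function}

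The functions $\tanh(\pi z/4)$ and $\tan(\pi\zeta/4)$ map the strips
$|\Im z|<1$ and $|\Re\zeta|<1$ conformally onto $\bD$. Hence
\[
 F(z)=\frac4\pi\arctan\Bigl(\tanh\frac{\pi z}4\Bigr)
\]
maps the first strip onto the second. Let $G$ be its inverse. Both maps
are odd and real on the real axis, and both derivatives
\[
 F'(z)=\sech\frac{\pi z}2,\qquad G'(\zeta)=\sec\frac{\pi\zeta}2
\]
have positive real part. Comparing the derivatives gives $F(is)=iG(s)$
for $|s|<1$.

Let $\Psi$ be the primitive of $F$ with $\Psi(0)=0$, and define
\[
 \Bell(r,s)=\begin{cases}|r|-\Re\Psi(r+is),&|s|<1,\\ a,&|s|\ge1,\end{cases}
 \qquad\quad \Phi(s)=\Bell(0,s).
\]
These are the functions $\Bell$ and $\Phi$ of \cite[Section 2]{BHV}.

\begin{lemma}\label{lem:bellman}
The function $\Bell$ is continuous on $\R^2$, and
$0\le\Phi(|s|)\le\Bell(r,s)\le a$. Also $\Phi(s)\ge s^2/2$ for
$0\le s\le1$.
\end{lemma}

\begin{proof}
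By the symmetries of $F$, the function $\Bell$ is even in each variable.
Integrating $F$ from $0$ to $is$ and then horizontally gives, for $|s|<1$,
\[
 \Bell(r,s)=\int_0^{|s|}G(t)\,dt+\int_0^{|r|}\bigl(1-\Re F(t+is)\bigr)\,dt .
\]
The lower bounds follow from $G(t)\ge t$ and $\Re F<1$. As $|s|\uparrow1$,
the first integral tends to
\[
 \int_0^\infty tF'(t)\,dt
 =2\sum_{k\ge0}(-1)^k\int_0^\infty te^{-(2k+1)\pi t/2}\,dt=a .
\]
For $t>0$ the points $\tanh(\pi(t\pm i)/4)$ lie on the open right half of
the unit circle, where $\Re\arctan=\pi/4$. So the second integral tends to
zero by bounded convergence, locally uniformly in $r$. This proves
continuity. Finally, $\partial_s^2\Bell=\Re F'>0$ for $|s|<1$, and
convexity gives $\Bell(r,s)\le\Bell(r,\pm1)=a$.
\end{proof}

\subsection{The estimate for harmonic conjugates}\label{sec:conj}

Our test functions belong to the closed convex set
\[
 \cK=\Bigl\{q\in L^2(\T):\ |q|\le1,\ \int_\T q=0\Bigr\}.
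\]
For $q\in\cK$, let $Q(z)=2\sum_{m\ge1}\widehat q(m)z^m$. Then $\Re Q$ is
the Poisson integral of $q$, and $|\Re Q|<1$ on $\bD$ by the maximum
principle. We may therefore put
\[
 S=G\circ Q .
\]
Since $S(0)=0$ and $|\Im S|<1$, we have $S\in H^2$. Denote its boundary
values by $h+ig$. Then $h$ has mean zero, $g=Hh$, and $|g|\le1$. Taking
radial limits in $Q=F\circ S$ shows that $q=\Re F(h+ig)$ almost everywhere
on $\{|g|<1\}$. In particular,
\begin{equation}\label{eq:interior}
 |q|<1\quad\text{almost everywhere on }\{|g|<1\}.
\end{equation}

\begin{lemma}\label{lem:davis}
Let $q\in\cK$, with $h$ and $g$ as above. For every $f\in L^2(\T)$,
\[
 \int_\T\Bell(f,g)\le\|f\|_1-\langle q,f-h\rangle .
\]
\end{lemma}

\begin{proof}
For $\rho<1$, write $S(\rho e^{ix})=h_\rho+ig_\rho$ and
$q_\rho=\Re Q(\rho e^{ix})=\Re F(h_\rho+ig_\rho)$. The function
$r\mapsto\Re\Psi(r+is)$ has derivative $\Re F$, and it is convex because
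$\Re F'>0$. Hence
\[
 \Re\Psi(f+ig_\rho)\ge\Re\Psi(h_\rho+ig_\rho)+q_\rho(f-h_\rho).
\]
The first term on the right has mean $\Re\Psi(S(0))=0$, so
$\int_\T\Bell(f,g_\rho)\le\|f\|_1-\langle q_\rho,f-h_\rho\rangle$.
As $\rho\uparrow1$, we have $(q_\rho,h_\rho,g_\rho)\to(q,h,g)$ in $L^2$ and
almost everywhere. Since $\Bell$ is bounded and continuous, the lemma
follows.
\end{proof}

\subsection{The integral estimate}

We can now state the inequality that we shall actually prove.

\begin{theorem}[{\cite[Theorem 2.2]{BHV}}]\label{thm:integral}
In the setting of Theorem~\ref{thm:horizontal}, all real $f\in L^1(X)$ and
all $\lambda>0$ satisfy
\begin{equation}\label{eq:integral}
 \lambda\int_X\Bell\Bigl(\frac f\lambda,\frac{Rf}\lambda\Bigr)\,d\mu
 \le\|f\|_1 .
\end{equation}
\end{theorem}

By Lemma~\ref{lem:bellman}, this implies
\[
 a\lambda\,\mu\{|Rf|\ge\lambda\}
 +\frac1{2\lambda}\int_{\{|Rf|<\lambda\}}|Rf|^2\,d\mu
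 \le\lambda\int_X\Phi\Bigl(\frac{|Rf|}\lambda\Bigr)\,d\mu\le\|f\|_1,
\]
and in particular \eqref{eq:weak}. By homogeneity, it is enough to treat
$\lambda=1$.

\section{Proofs of the main theorems}\label{sec:proofs}

Almost all of the work goes into the following special case.

\begin{theorem}\label{thm:circle}
If $X=\T\times Y$ and $f\in L^1(X)\cap L^2(X)$, then
$\int_X\Bell(f,Rf)\,d\mu\le\|f\|_1$.
\end{theorem}

\subsection{A monotone Lipschitz map}\label{sec:W}

For $q\in\cK$, with the notation of Subsection~\ref{sec:conj}, let
$Wq=D^{-1}h$, taken with mean zero. Thus
\begin{equation}\label{eq:W}
 h=Dw,\qquad g=-w',\qquad\text{where }w=Wq .
\end{equation}
The nonlinear map $W:\cK\to L^2(\T)$ commutes with translations, and
$W0=0$.

\begin{lemma}\label{lem:W}
For $q_1,q_2\in\cK$ and $t\ge0$,
\begin{gather}
 \|Wq_1-Wq_2\|_2\le4\|q_1-q_2\|_2,\label{eq:lipschitz}\\
 \langle q_1-q_2,\,T_t(Wq_1-Wq_2)\rangle\ge0.\label{eq:monotone}
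\end{gather}
\end{lemma}

\begin{proof}
Write $Q_1-Q_2=\sum_{m\ge1}b_mz^m$ and $S_1-S_2=\sum_{m\ge1}c_mz^m$. Both
coefficient sequences are square summable, and
\[
 q_1-q_2=\Re\sum_{m\ge1}b_me^{imx},\qquad
 Wq_1-Wq_2=\Re\sum_{m\ge1}\frac{c_m}m\,e^{imx}.
\]
Since the domain of $G$ is convex,
\[
 S_1-S_2=B\,(Q_1-Q_2),\qquad B=\int_0^1G'\bigl(sQ_1+(1-s)Q_2\bigr)\,ds .
\]
Here $\Re B>0$ and $B(0)=G'(0)=1$. So \eqref{eq:herglotz} gives
\begin{equation}\label{eq:coefficients}
 c_m=b_m+2\sum_{k<m}\sigma_{m-k}b_k .
\end{equation}
In particular $|c_m|\le2\sum_{k\le m}|b_k|$, and \eqref{eq:lipschitz}
follows from \eqref{eq:hardy}.

Formula \eqref{eq:coefficients} also shows that
\[
 \Sigma_N:=\Re\sum_{m=1}^Nc_m\overline{b_m}
 =\int_\T\Bigl|\sum_{k=1}^Nb_ke^{ik\theta}\Bigr|^2d\sigma(\theta)\ge0 .
\]
The sequence $\Sigma_N$ is bounded, and $\omega_m=e^{-tm^2}/m$ decreases
to zero. By Parseval's identity and summation by parts, the left side of
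\eqref{eq:monotone} equals
\[
 \frac12\Re\sum_{m\ge1}\omega_mc_m\overline{b_m}
 =\frac12\sum_{N\ge1}(\omega_N-\omega_{N+1})\Sigma_N\ge0 .\qedhere
\]
\end{proof}

\subsection{The test function}\label{sec:test}

Let $\pi_\cK$ be the nearest-point projection of $L^2(\T)$ onto $\cK$. It
is $1$-Lipschitz, and a point $q\in\cK$ equals $\pi_\cK u$ exactly when
$\langle u-q,q-p\rangle\ge0$ for all $p\in\cK$.

\begin{proposition}\label{prop:test}
Let $\eps>0$. For each $v\in L^2(\T)$ there is a unique $q=J_\eps v\in\cK$
such that, with $w=Wq$,
\begin{equation}\label{eq:VI}
 \langle v-w-\eps q,\ q-p\rangle\ge0\qquad\text{for all }p\in\cK .
\end{equation}
The map $J_\eps$ is Lipschitz, and $J_\eps0=0$. If also $v'\in L^2(\T)$,
then:
\begin{enumerate}
\item[\textup{(a)}] $\|\eps q'\|_2\le\|v'\|_2$ and
 $\|\eps w'\|_2\le4\|v'\|_2$;
\item[\textup{(b)}] $\|\eps q'\|_2\to0$ as $\eps\downarrow0$;
\item[\textup{(c)}] $w'=v'-\eps q'$ almost everywhere on $\{|w'|<1\}$.
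\end{enumerate}
\end{proposition}

\begin{proof}
For any $\tau>0$, condition \eqref{eq:VI} says that $q$ is a fixed point
of the map
\[
 \Gamma:\cK\to\cK,\qquad \Gamma q=\pi_\cK\bigl(q+\tau(v-Wq-\eps q)\bigr).
\]
Expanding the square and using Lemma~\ref{lem:W} with $t=0$, we find
\[
 \|\Gamma q_1-\Gamma q_2\|_2^2
 \le\bigl(1-2\tau\eps+\tau^2(4+\eps)^2\bigr)\|q_1-q_2\|_2^2 .
\]
So $\Gamma$ is a strict contraction for small $\tau$, and $q$ exists and
is unique. By uniqueness, $J_\eps0=0$ and $J_\eps$ commutes with
translations. If $q_i=J_\eps v_i$ for $i=1,2$, take $p=q_2$ in the
inequality for $q_1$ and $p=q_1$ in that for $q_2$. Adding the two and
using \eqref{eq:monotone} gives
\begin{equation}\label{eq:firm}
 \eps\|q_1-q_2\|_2^2\le\langle v_1-v_2,\ q_1-q_2\rangle .
\end{equation}
Thus $J_\eps$ is $\eps^{-1}$-Lipschitz.

Now suppose $v'\in L^2$, and take $v_1=v(\cdot+s)$ and $v_2=v$. The
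Lipschitz bounds for $J_\eps$ and $W$ control the difference quotients of
$q$ and $w$ in $L^2$, and this proves (a). Dividing \eqref{eq:firm} by
$s^2$ and letting $s\to0$ gives
\[
 \|\eps q'\|_2^2\le\langle v',\eps q'\rangle .
\]
As $\eps\downarrow0$, the functions $\eps q'$ are bounded in $L^2$ by (a),
and they tend to zero as distributions because $|q|\le1$. Hence they tend
to zero weakly in $L^2$, and (b) follows.

By (a), $q$ has a continuous representative, so $O=\{|q|<1\}$ is open. If
$\varphi\in C_c^\infty(O)$, then $p=q\pm\delta\varphi'$ belongs to $\cK$
for small $\delta>0$. Therefore \eqref{eq:VI} gives
$\langle v-w-\eps q,\varphi'\rangle=0$. This means that $v'-w'-\eps q'=0$
almost everywhere on $O$. By \eqref{eq:interior} and \eqref{eq:W}, $O$
contains almost every point of $\{|w'|<1\}$, which proves (c).
\end{proof}

\subsection{The estimate on the circle}\label{sec:circle}

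\begin{proof}[Proof of Theorem~\ref{thm:circle}]
We identify $L^2(X)$ with $L^2(Y;L^2(\T))$. Let $T_t$ act in $x$ and $P_t$
in $y$, so that $e^{-tA^2}=T_tP_t$. Define $v$ by $\widehat v(0)=0$ and
$\widehat v(m)=(m^2+L)^{-1/2}\widehat f(m)$ for $m\ne0$. Then
\[
 v\in\Dom A,\qquad Av=f-\bar f,\qquad -\partial_xv=Rf,
\]
where $\bar f(y)=\int_\T f(\cdot,y)$. Fix $\eps>0$ and put
\[
 q(\cdot,y)=J_\eps\bigl(v(\cdot,y)\bigr),\qquad
 w(\cdot,y)=W\bigl(q(\cdot,y)\bigr).
\]
The maps $J_\eps$ and $W$ are Lipschitz and fix zero, so $q,w\in L^2(X)$.
By Proposition~\ref{prop:test}(a), $\partial_xq$ and $\partial_xw$ also
belong to $L^2(X)$. In particular $w\in\Dom D$.

\medskip\noindent
\emph{Step 1: $\langle q,(I-T_tP_t)(v-w)\rangle\ge0$ for $t>0$.}
The function $p=T_tP_tq$ has horizontal mean zero, and $|p|\le1$ by the
sub-Markov property. So $p(\cdot,y)\in\cK$ for almost every $y$.
Integrate \eqref{eq:VI} over $Y$. Since $T_tP_t$ is a self-adjoint
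contraction, we obtain
\[
 \langle q,(I-T_tP_t)(v-w)\rangle=\langle v-w,q-p\rangle
 \ge\eps\langle q,q-p\rangle\ge0 .
\]

\medskip\noindent
\emph{Step 2: $\langle q,T_t(I-P_t)w\rangle\ge0$ for $t>0$.}
We prove this for any $\cK$-valued $q\in L^2(Y;L^2(\T))$, with $w=Wq$.
Such a $q$ is an $L^2$ limit of $\cK$-valued simple functions: take any
simple approximants and compose them with $\pi_\cK$. In view of
\eqref{eq:lipschitz}, we may therefore assume that $q=\sum_iq_i\one_{Y_i}$
is a finite sum, with $q_i\in\cK$ and disjoint sets $Y_i$ of finite
measure. Then $w=\sum_iw_i\one_{Y_i}$ with $w_i=Wq_i$. The numbers
\[
 p_{ij}=p_{ji}=\int_{Y_i}P_t\one_{Y_j}\,d\nu,\qquad
 d_i=\nu(Y_i)-\sum_jp_{ij}
\]
are nonnegative, and
\[
 \langle q,T_t(I-P_t)w\rangle
 =\frac12\sum_{i,j}p_{ij}\langle q_i-q_j,T_t(w_i-w_j)\rangle
 +\sum_id_i\langle q_i,T_tw_i\rangle .
\]
Every term is nonnegative by \eqref{eq:monotone}, applied to the pairs
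$(q_i,q_j)$ and $(q_i,0)$.

\medskip\noindent
\emph{Step 3: subordination.}
Adding the results of Steps 1 and 2 gives
\[
 \langle q,(I-e^{-tA^2})v\rangle\ge\langle q,(I-e^{-tD^2})w\rangle .
\]
Integrate in $t$, using the spectral theorem and the identity
\[
 s=\frac1{2\sqrt\pi}\int_0^\infty(1-e^{-ts^2})\,t^{-3/2}\,dt,\qquad s\ge0 .
\]
Fubini's theorem applies because $v\in\Dom A$ and $w\in\Dom D$. The result
is $\langle q,Av\rangle\ge\langle q,Dw\rangle$. As $q$ has horizontal mean
zero, this reads
\begin{equation}\label{eq:key}
 \langle q,f-Dw\rangle\ge0 .
\end{equation}

\medskip\noindent
\emph{Step 4: conclusion.}
Apply Lemma~\ref{lem:davis} for each $y$ and integrate over $Y$. By
\eqref{eq:W} and \eqref{eq:key},
\[
 \int_X\Bell(f,-\partial_xw)\,d\mu\le\|f\|_1 .
\]
Where $|\partial_xw|<1$, Proposition~\ref{prop:test}(c) gives
$-\partial_xw=Rf+\eps\partial_xq$. Elsewhere the integrand equals $a$,
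the maximum of $\Bell$. Therefore
\[
 \int_X\Bell(f,Rf+\eps\partial_xq)\,d\mu\le\|f\|_1 .
\]
By Proposition~\ref{prop:test}(a),(b) and dominated convergence in $y$, we
have $\eps\partial_xq\to0$ in $L^2(X)$ as $\eps\downarrow0$. Fatou's lemma,
along a sequence for which this convergence holds almost everywhere,
completes the proof.
\end{proof}

\subsection{Passage to the line and sharpness}\label{sec:line}

Since $\Bell$ is continuous and nonnegative, Fatou's lemma shows that the
inequality
\begin{equation}\label{eq:closed}
 \int_X\Bell(f,g)\,d\mu\le\|f\|_1
\end{equation}
passes from pairs $(f_k,g_k)$ to $(f,g)$ whenever $f_k\to f$ in $L^1$ and
a subsequence of $g_k$ tends to $g$ almost everywhere.

\begin{proof}[Proof of Theorem~\ref{thm:integral} and of the upper bound
in Theorem~\ref{thm:horizontal}]
Let $X=\R\times Y$. Suppose first that $f$ is a finite sum of products
$\varphi(x)\psi(y)$, with $\varphi\in C_c^\infty(\R)$ and
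$\psi\in L^1(Y)\cap L^2(Y)$. For large $N$, the function
$f_N(x,y)=f(Nx,y)$ is supported in $|x|<\pi$, and we regard it as a
function on $\T\times Y$. Apply Theorem~\ref{thm:circle} to $f_N$ and the
operator $N^2L$, and change variables. This gives \eqref{eq:closed} for
$(f,g_N)$, where $g_N=0$ for $|x|\ge\pi N$, and otherwise
\[
 g_N(x,\cdot)=(R_{N^2L}f_N)(x/N,\cdot)
 =\frac1{2\pi N}\sum_{0\ne\xi\in N^{-1}\mathbb Z}
 (-i\xi)(\xi^2+L)^{-1/2}\widehat f(\xi)\,e^{ix\xi}.
\]
Here $\widehat f(\xi)=\int_\R f(x,\cdot)e^{-ix\xi}\,dx$. The last
expression is a Riemann sum for the Fourier integral of $Rf(x,\cdot)$. As
an $L^2(Y)$-valued function of $\xi$, the summand is continuous for
$\xi\ne0$ and has norm at most $C/(1+\xi^2)$. Hence
$g_N(x,\cdot)\to Rf(x,\cdot)$ in $L^2(Y)$, boundedly in $x$. So
$g_N\to Rf$ in $L^2(I\times Y)$ for each bounded interval $I$, and a
subsequence converges almost everywhere. This proves \eqref{eq:closed} for
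$(f,Rf)$. Approximation in both $L^1$ and $L^2$ extends it to all
$f\in L^1\cap L^2$.

We now have \eqref{eq:integral}, and hence \eqref{eq:weak}, on
$L^1\cap L^2$ for both choices of $X$. Given $f\in L^1$, take
$f_k\in L^1\cap L^2$ with $f_k\to f$ in $L^1$. By \eqref{eq:weak}, the
sequence $Rf_k$ is Cauchy in measure, and its limit in measure does not
depend on the choice of $f_k$. Call this limit $Rf$. The extension is
linear, and \eqref{eq:closed} passes to the limit, which proves
\eqref{eq:integral} and \eqref{eq:weak} on $L^1$. Continuity follows from
\eqref{eq:weak}, and uniqueness from density.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:horizontal}]
Suppose that $\|R_Lf\|_{1,\infty}\le C\|f\|_1$ on $L^1\cap L^2$. For a
positive integer $N$, the operator $R_L$ sends $f(Nx,y)$ to
$(R_{L/N^2}f)(Nx,y)$. So the same bound holds for $R_{L/N^2}$. By the
spectral theorem, $R_{L/N^2}\to H$ strongly on $L^2(X)$ as $N\to\infty$.
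Take $f=\varphi(x)\one_E(y)$ with $0<\nu(E)<\infty$. Fatou's lemma then
gives
\[
 \|H\varphi\|_{1,\infty}\le C\|\varphi\|_1
\]
for all $\varphi\in L^1\cap L^2$ on the horizontal factor. It remains to
insert Davis's example.

On $\T$, take
\[
 h_*(x)=\frac2\pi\log\Bigl|\cot\frac x2\Bigr|
 =\frac4\pi\sum_{k\ge0}\frac{\cos(2k+1)x}{2k+1},\qquad Hh_*=\sgn\sin x .
\]
Parseval's identity gives $\|h_*\|_1=\langle h_*,\sgn\cos x\rangle=a$,
so $C\ge1/a$.

On $\R$, let $\chi_N$ be the Fej\'er mean of $\one_{[0,2\pi]}$ of order
$N$. Then $0\le\chi_N\le1$, $\widehat\chi_N(0)=2\pi$, and
$\widehat\chi_N(\xi)=0$ for $|\xi|\ge N$. Consequently
$\int_\R\chi_N(x)u(Nx)\,dx=2\pi\int_\T u$ for all $u\in L^1(\T)$. So
$\varphi(x)=\chi_N(x)h_*(Nx)$ lies in $L^1\cap L^2$, and
$\|\varphi\|_1=2\pi a$. For $k\ne0$, the operator $H$ multiplies
$\chi_N(x)e^{ikNx}$ by $-i\sgn k$. Summing the Fourier series of $h_*$ in
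$L^2$ gives $H\varphi=\chi_N\sgn\sin Nx$. Since
$\chi_N\to\one_{[0,2\pi]}$ in $L^1$, we again obtain $C\ge1/a$.
\end{proof}

\section{Applications}\label{sec:app}

The operator $L$ entered the proof only through the symmetry and the
sub-Markov property of $P_t$. Thus the theorems cover all the examples
listed in \cite[Corollary 4.1]{BHV}, including the Ornstein--Uhlenbeck,
Dunkl, Schr\"odinger and Laplace--Beltrami operators. The assumption made
there that $Y$ is a standard measure space is not needed.

The same method gives the inequality with prescribed mean on which the
weak-type $(p,p)$ estimates of \cite{BHV2} rest. For finite $Y$ it is
\cite[Proposition 3.3]{BHV2}, where it is proved by repeating the
maximization and confinement argument under a constraint.

\begin{proposition}
Suppose that $\nu(Y)=1$, $P_t1=1$ and $X=\T\times Y$. If $f\in L^2(X)$ and
$\kappa=\int_Xf\,d\mu$, then
\[
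 \int_X\Bell(f,Rf)\,d\mu\le\|f\|_1-\Psi(\kappa).
\]
\end{proposition}

\begin{proof}
Put $c=F(\kappa)$, and replace the condition $\int_\T q=0$ in the
definition of $\cK$ by $\int_\T q=c$. Add the constant term $c$ to $Q$, so
that $S(0)=\kappa$, and define $Wq=D^{-1}(h-\kappa)$. The right side of
Lemma~\ref{lem:davis} then acquires the term $-\Psi(\kappa)$. In
Lemma~\ref{lem:W}, apply \eqref{eq:herglotz} to $B/G'(c)$. That lemma and
Proposition~\ref{prop:test} then hold with $4G'(c)$ in place of $4$, and
with $J_\eps0=c$ and $Wc=0$.

In Subsection~\ref{sec:circle}, we still have $q,w\in L^2(X)$ because
$\nu$ is finite. In Step 1, $p$ has horizontal mean $c$ because $P_t1=1$.
In Step 2, take the sets $Y_i$ to cover $Y$, so that every $d_i$ vanishes.
Step 3 gives $\langle q,f-\bar f\rangle\ge\langle q,h-\kappa\rangle$.
Since $\langle q,\bar f\rangle=c\kappa=\langle q,\kappa\rangle$, this says
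that $\langle q,f-h\rangle\ge0$. Step 4 now applies with
$\|f\|_1-\Psi(\kappa)$ on the right.
\end{proof}

\end{document}
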